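\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}\newcommand{\SG}{{\mathfrak S}}
\newcommand{\cX}{{\mathcal X}}\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cM}{{\mathcal M}}\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}\newcommand{\cI}{{\mathcal I}}
\newcommand{\Gal}{\operatorname{Gal}}\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}

\begin{document}

\title[Skew fields of differential operators]
{Non-birational varieties with the same skew field of differential operators}
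\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each dimension $n\geq 6$, we construct two complex varieties which are not
birational, although their skew fields of differential operators are isomorphic
and their cotangent bundles are birationally symplectomorphic. This answers a
question of Schwarz. The isomorphisms come from projective duality. The
varieties are distinguished by the birational superrigidity of a twisted form
of $(\PP^2\times\PP^2)/(\ZZ/3)^2$.
\end{abstract}

\maketitle

\subsection*{Introduction}

In \cite{GK}, Gelfand and Kirillov proposed to compare noncommutative algebras
through their skew fields of fractions. For an irreducible complex variety $Z$,
let $F(Z)$ be the skew field of fractions of the ring of differential operators
on a smooth affine open subset of $Z$. It depends only on the birational class
of $Z$, and so does its classical limit, the Poisson field $\CC(T^*Z)$. This
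invariance is a basic tool for the noncommutative Noether problem (see
\cite{AD,FS}).

The converse problem is to decide whether $F(Z)$, or the Poisson field
$\CC(T^*Z)$, determines $Z$ birationally. Schwarz proved the Poisson statement
for curves, and asked whether it holds in higher dimension (\cite{Sc},
Section 4). His argument uses only the stable birational class of $Z$. It
extends to surfaces, but not further, because stably birational threefolds need
not be birational \cite{BCSS}. For skew fields, it is known that $F(Z)$
determines the genus of a curve \cite{BIR}, and Tikaradze showed that a positive
solution of the noncommutative Noether problem forces stable rationality in
large characteristic \cite{Ti}. Non-isomorphic singular varieties with the same
ring of differential operators were found in \cite{LSS}; these varieties are
all rational.

In this paper, we show that the converse problem has a negative answer, in both
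forms, in all dimensions $\geq 6$ (Theorem \ref{thm:main}). A projective plane
and its dual have the same skew field, equivariantly for any finite group of
collineations. We use this to construct two Fano fourfolds $X,Y$ over a function
field, whose complex models have the same skew field. The main work is to prove
that $X$ is birationally superrigid (Theorem \ref{thm:rigid}).

For this, we use the Noether--Fano method (see \cite{Co1,Co2}). We also borrow
the following techniques: specialization to fixed points of abelian groups
\cite{RY}, the use of minimal log canonical centers in equivariant problems
\cite{CS}, restriction to the fibres of a product \cite{Pu}, and differentiation
of divisors \cite{EKL}.

Section \ref{sect:constr} contains the construction. Sections \ref{sect:plane}
and \ref{sect:spec} describe invariant subvarieties of small degree. We prove
superrigidity in Section \ref{sect:rigid}, and conclude in Section
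\ref{sect:end}.

\section{Two varieties with the same skew field} \label{sect:constr}

\begin{thm} \label{thm:main}
For each $n\geq 6$, there exist irreducible complex varieties $\cX,\cY$ of
dimension $n$, such that

(1) $F(\cX)$ and $F(\cY)$ are isomorphic $\CC$-algebras;

(2) $\CC(T^*\cX)$ and $\CC(T^*\cY)$ are isomorphic Poisson fields;

(3) $\cX$ and $\cY$ are not birational.
\end{thm}

These properties are birational, so $\cX$ and $\cY$ may be taken smooth and
affine. In this section, we define $\cX,\cY$ and prove (1) and (2).

\subsection{The groups}

Set $U=\CC^3$, $\Pi=\PP(U)$, $\Pi^\vee=\PP(U^*)$ and $\zeta=e^{2\pi i/3}$. The
matrix $\operatorname{diag}(1,\zeta,\zeta^2)$ and the cyclic permutation of the
coordinates generate the Heisenberg group, of order $27$ and exponent $3$. Let
$A\simeq\FF_3^2$ be its image in $PGL(U)$, written additively. The commutators
of lifts define a nondegenerate alternating pairing $e:A\times A\to\mu_3$. The
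action of $A$ on $\Pi^\vee$ yields in the same way the pairing $e^{-1}$.

The normalizer of $A$ in $PGL(U)$ is $A\rtimes SL_2(\FF_3)$ (see \cite{ArD}).
Let $Q\subset SL_2(\FF_3)$ be the quaternion group of order $8$. It permutes
transitively the four subgroups $A_1,\ldots,A_4$ of order $3$ of $A$. We set
$$
P=\Pi\times\Pi,\quad P^\vee=\Pi^\vee\times\Pi^\vee,\quad
G=A^2\rtimes(Q\times\SG_2),\quad G_0=A^2\rtimes\SG_2 .
$$
The group $G$ acts on $P$ and $P^\vee$: $Q$ acts diagonally, and $\SG_2$
exchanges the factors. The subgroup $N=\{(a,-a)\mid a\in A\}$ is normal, and
$$
\Gamma:=G/N=(A\rtimes Q)\times\SG_2 .
$$
The subgroup $G_0/N=A\times\SG_2$ is abelian.

\subsection{The varieties} \label{sect:var}

Let $B$ be a product of $n-4$ pairwise non-isomorphic smooth projective curves
of genus $3$, with trivial automorphism groups. Then $B$ contains no rational
curve and has no nontrivial birational automorphism. Set $K=\CC(B)$. Choose
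local coordinates $u_1,\ldots,u_{n-4}\in K$ at a point $b\in B$. They embed $K$
in $\wh K=\CC((u_1))\cdots((u_{n-4}))$. We take the algebraic closure $\bar K$
inside that of $\wh K$, so the absolute Galois group $\Gal_{\wh K}$ maps to
$\Gal_K$.

\begin{lemma} \label{lem:rho}
There exists a continuous surjection $\rho:\Gal_K\to\Gamma$, such that
$\rho(\Gal_{\wh K})=A\times\SG_2$.
\end{lemma}

{\em Proof.} The group $\pi_1(B)$ surjects onto $Q$. Let $B_1\to B$ be a
connected \'etale $Q$-cover, with function field $K_1$; it makes $A$ a
$\Gal_K$-module. Choose $f_1,f_2\in K_1$, such that $f_i/u_i$ is a unit at one
point above $b$, and $f_i$ is a unit at the seven others. The cube roots of
$f_1,f_2$ define a class in $H^1(K_1,A)$. Its corestriction to $K$ gives a
morphism $\Gal_K\to A\rtimes Q$, lifting $\Gal_K\to Q$. On $\Gal_{\wh K}$, this
morphism is a sum of contributions of the eight points. Seven of them vanish,
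and the remaining one is onto $A$. We define the component of $\rho$ in $\SG_2$
by $\sqrt{u_1}$.
\hfill\qed\medskip

Let $B'$ be the normalization of $B$ in the $\Gamma$-extension defined by
$\rho$. We set
$$
\cX=(P\times B')/G,\qquad \cY=(P^\vee\times B')/G ,
$$
and denote by $X,Y$ their generic fibres over $B$. These are $K$-forms of $P/N$
and $P^\vee/N$.

\subsection{Projective duality}

Let us prove statements (1) and (2) of Theorem \ref{thm:main}.

Let $z_i,\xi_i$ be dual coordinates on $U,U^*$, and $\theta,\theta^\vee$ the
Euler operators. The algebra $D_\Pi$ of global differential operators on $\Pi$
is the quotient by $\theta$ of the degree zero part of the Weyl algebra of $U$.
The Fourier transform $z_i\mapsto-\partial/\partial\xi_i$,
$\partial/\partial z_i\mapsto\xi_i$ takes $\theta$ to $-\theta^\vee-3$. It gives
the well-known $PGL(U)$-equivariant identification of $D_\Pi$ with the algebra
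of global differential operators on the canonical bundle of $\Pi^\vee$. We
trivialize this bundle by a nonzero rational $2$-form, invariant under
$A\rtimes Q$. We get two $(A\rtimes Q)$-equivariant embeddings
$$
F(\Pi)\hookleftarrow D_\Pi\hookrightarrow F(\Pi^\vee).
$$
Each of them identifies its target with the skew field of fractions of $D_\Pi$.
Indeed, $(z_i\partial_k)(z_j\partial_k)^{-1}=z_i/z_j$ for distinct $i,j,k$, and
the vector fields $z_i\partial_k$ span the tangent bundle; the same argument
applies to $\Pi^\vee$.

Let $B''\subset B'$ be smooth, affine, open and $\Gamma$-stable. The noetherian
domain $D_\Pi\otimes D_\Pi\otimes D(B'')$ then has both $F(P\times B')$ and
$F(P^\vee\times B')$ as its skew field of fractions. So these skew fields are
$G$-equivariantly isomorphic. For a faithful action of a finite group, we have
$F(Z)^G=F(Z/G)$ (\cite{FS}, Theorem 1.2). This proves (1).

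The complement of the zero section in $T^*\Pi$ is the symplectic quotient
$\{(z,\xi)\mid z,\xi\neq0,\ \langle z,\xi\rangle=0\}/\CC^\times$. The map
$(z,\xi)\mapsto(\xi,-z)$ identifies it, symplectically and
$PGL(U)$-equivariantly, with the complement of the zero section in
$T^*\Pi^\vee$. Taking products, and then $G$-invariants, we get (2).
\hfill\qed

\section{Invariant curves in the plane} \label{sect:plane}

\subsection{The Hesse configuration}

We recall some classical facts (see \cite{ArD}).

The fixed locus $V_j\subset\Pi$ of $A_j$ is an $A$-orbit of three non-collinear
points, the vertices of a triangle $T_j$. All $A$-orbits other than
$V_1,\ldots,V_4$ have nine points.

The degree of an $A$-invariant effective divisor is divisible by $3$, and its
equation $f$ satisfies $a^*f=\zeta^{\psi(a)}f$ for a linear form
$\psi:A\to\FF_3$. We call $\psi$ its character. The cubics of character $0$ form
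the Hesse pencil. This pencil contains the $T_j$, and its base locus is an orbit
of nine points; so $T_j\cap V_k=\emptyset$ for $k\neq j$. For each $\psi\neq0$,
there is one cubic $C_\psi$ of character $\psi$. In suitable coordinates
diagonalizing $\ker\psi$, its equation is $z_0^3+\zeta z_1^3+\zeta^2z_2^3$. So
$C_\psi$ is smooth; it is disjoint from $V_j$ if $A_j=\ker\psi$, and contains
the three other $V_k$.

Let $\tau\in A_j\setminus\{0\}$ and $p\in V_j$. There are affine coordinates
$(x,y)$ centered at $p$, whose axes are two sides of $T_j$, such that
$\tau^*x=\zeta x$ and $\tau^*y=\zeta^2y$. We call them {\em adapted to $\tau$}.
Let $v_\tau$ be the monomial valuation with $v_\tau(x)=1$, $v_\tau(y)=2$. Then
$v_{-\tau}$ has weights $(2,1)$, so $v_\tau\leq 2v_{-\tau}$ on regular
functions. If $D$ is an $A$-invariant divisor, $v_\tau(D)$ does not depend on
$p\in V_j$. We set
$$
s_j(D)=v_\tau(D)+v_{-\tau}(D).
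$$
If $\psi(\tau)=2$, the local equation of $C_\psi$ has linear term proportional
to $y$, so $v_\tau(C_\psi)=2$ and $v_{-\tau}(C_\psi)=1$.

\subsection{Two inequalities}

\begin{prop} \label{prop:plane}
Let $D$ be an $A$-invariant effective divisor of degree $3m$. Fix $j$, and set
$s=\min_{k\neq j}s_k(D)$. Let $(x,y)$ be adapted to
$\tau\in A_j\setminus\{0\}$, let $c\in\CC$, and let $u$ be the monomial
valuation with weights $(1,5)$ in the coordinates $(x,y-cx^2)$. Then
$$
v_\tau(D)\leq 3m-\frac s2,\qquad u(D)\leq 6m-\frac{2s}3 .
$$
\end{prop}

{\em Proof.} Set $\Sigma=\sum_{k\neq j}s_k$. We will prove inequalities which
are linear in $D$. So we may assume that $D$ is the orbit of an irreducible
curve, rescaled to have degree $3$. Recall that if $w$ is a monomial valuation
at $p$ with weights $(\alpha,\beta)$, then
$(D\cdot D')_p\geq w(D)w(D')/\alpha\beta$.

Intersecting with $T_k$ at the three points of $V_k$, we get
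\begin{equation} \label{eq:T}
s_k(D)\leq3\quad\text{if } D\neq T_k .
\end{equation}
In particular, $v_\tau(D)\leq2$ if $D\neq T_j$. We also have $v_\tau(T_j)=3$ and
$\Sigma(T_j)=0$.

Let $\psi_1,\psi_2,\psi_3$ be the characters with $\psi_i(\tau)=2$. Each
$\tau'\in A\setminus A_j$ satisfies $\psi_i(\tau')=2$ for exactly one $i$.
Intersecting with $\sum_iC_{\psi_i}$, we get
\begin{equation} \label{eq:C}
3v_\tau(D)+\Sigma(D)\leq9\quad\text{if $D$ is none of the } C_{\psi_i}.
\end{equation}
For $D=C_{\psi_i}$, we have $v_\tau=2$ and $\Sigma=6$. In all cases
$v_\tau+\Sigma/6\leq3$, which implies the first inequality.

Let us prove the second one. We have $u\leq\frac52v_\tau$ and $u(T_j)\leq6$.
Moreover $u(C_{\psi_i})\equiv2\pmod 3$, so $u(C_{\psi_i})$ is $2$ or $5$. There
are two cases.

-- $u(C_{\psi_i})=2$ for all $i$. Then $u+\frac29\Sigma\leq6$ for every $D$.
This is clear for $T_j$ and the $C_{\psi_i}$. For the other $D$, (\ref{eq:C})
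gives $u+\frac29\Sigma\leq2+\frac{11}6v_\tau<6$.

-- $u(C_{\psi_i})=5$ for some $i$. Let $A_k=\ker\psi_i$, so $k\neq j$. Then
$u+\frac23s_k\leq6$ for every $D$. Indeed, $(u,s_k)$ equals $(5,0)$ for
$C_{\psi_i}$ and $(0,6)$ for $T_k$. For the other $D$, intersection with
$C_{\psi_i}$ gives $u\leq3$, and (\ref{eq:T}) gives $s_k\leq3$.
\hfill\qed

\section{Specialization of invariant subvarieties} \label{sect:spec}

\subsection{Limits}

From now on, we consider $P$ over $\bar K$. The group
$$
\wt G=\{(g,\gamma)\in G\times\Gal_K\mid gN=\rho(\gamma)\}
$$
acts on $P(\bar K)$ by $x\mapsto g\gamma(x)$. The word {\em invariant} alone
will mean ``invariant under $\wt G$''. Thus the invariant closed subsets of $P$
are the preimages of the closed subsets of $X$. Curves and surfaces are
nonempty and reduced, but may be reducible.

We denote by $h_1,h_2$ the pull-backs to $P$ of the class of a line, and set
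$h=h_1+h_2$. The class of an invariant cycle is symmetric in $h_1,h_2$. The
subgroup $N_j=\{(a,-a)\mid a\in A_j\}$ has fixed locus $V_j\times V_j$, and $N$
acts freely outside these $36$ points.

The monomial valuation of $\wh K$ induces a valuation of $\bar K$ with residue
field $\CC$. The group $\Gal_{\wh K}$ preserves it, and acts trivially on the
residue field. So if $\cH$ is a projective scheme over $\CC$, each
$z\in\cH(\bar K)$ has a specialization $z_0\in\cH(\CC)$, which we call its
{\em limit}.

\begin{lemma} \label{lem:limit}
Assume that $G$ acts on $\cH$, and that $z$ is invariant. Then $z_0$ is fixed by
$G_0$. Moreover, all the points $gz_0$, $g\in G$, lie in one connected component
of the fixed locus $\cH^N$.
\end{lemma}

{\em Proof.} By Lemma \ref{lem:rho}, each $g\in G_0$ lifts to
$(g,\gamma)\in\wt G$ with $\gamma$ coming from $\Gal_{\wh K}$. Specializing
$z=g\gamma(z)$, we get $z_0=gz_0$. The closure of the image of $z$ in the scheme
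$\cH$ is irreducible, $G$-stable, contained in $\cH^N$, and contains $z_0$.
\hfill\qed\medskip

We apply this to Hilbert schemes. An invariant subscheme $Z$ therefore has a
flat limit $Z_0$, which is invariant under $A\times A$ and under the exchange of
the factors. For example, the class of an invariant effective divisor is a
multiple of $3h$. If a divisor $M$ has multiplicity $\geq\mu$ along $Z$, then
$M_0$ has multiplicity $\geq\mu$ at each point of $Z_0$.

\subsection{Points, curves and surfaces}

\begin{lemma} \label{lem:points}
A nonempty invariant finite subset of $P$, or of $P^\vee$, has more than nine
points.
\end{lemma}

{\em Proof.} Otherwise, its limit is a $G_0$-invariant scheme of length $\leq9$.
So it is the reduced scheme $V_j\times V_j$, for some $j$. Specialization is
then an $N$-equivariant bijection, so $N_j$ fixes each point of our subset.
Therefore this subset is $V_j\times V_j$, which is not stable under $Q$. The
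orbits of $A$ in $\Pi^\vee$ have the same description as in $\Pi$, so the proof
applies to $P^\vee$.
\hfill\qed\medskip

\begin{lemma} \label{lem:curves}
Let $R$ be an invariant curve, and $d=h_1\cdot R$. Then $9$ divides $d$. If
$d=9$, the cycle of $R_0$ is $C\times V_j+V_j\times C$, for some $j$ and some
$A$-invariant cubic $C$.
\end{lemma}

{\em Proof.} Consider the $A^2$-orbit of a component of $R_0$ which is not
contracted by the first projection. Its image is an $A$-invariant curve $C$, and
its general fibre over $C$ is an $A$-invariant finite set. So its degree against
$h_1$ is a multiple of $9$, equal to $9$ only if $\deg C=3$ and the orbit is
$C\times V_j$. We conclude by symmetry.
\hfill\qed\medskip

\begin{prop} \label{prop:surfaces}
Let $Z$ be an invariant surface of class $a(h_1^2+h_2^2)+bh_1h_2$, with $a<9$
and $b<18$. Then $Z$ is a product of two irreducible cubics. In particular,
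$(a,b)=(0,9)$.
\end{prop}

{\em Proof.} A general fibre of either projection meets $Z_0$ in an
$A$-invariant set of fewer than nine points, hence in a union of sets $V_j$. A
component of $Z_0$ which dominates neither factor is a product of curves; its
orbit is a product of $A$-invariant curves, and contributes a multiple of $9$ to
$b$. So the cycle of $Z_0$ is
\begin{equation} \label{eq:Z0}
\sum_{j=1}^4n_j(V_j\times\Pi+\Pi\times V_j)+\epsilon\,C\times C ,
\end{equation}
where $\sum_jn_j\leq2$, $\epsilon\in\{0,1\}$, and $C$ is an $A$-invariant cubic.
Let $\psi$ be the character of $C$; we set $\psi=0$ if $\epsilon=0$.

Let us show that all $n_j$ vanish. For $p\in V_j\times V_j$, the
$N_j$-equivariant cohomology class of $Z_0$ restricts at $p$ to an element
$$
e_p(Z_0)\,t^2\in H^4(BN_j,\ZZ)=\FF_3\,t^2 .
$$
Here $t$ is the first Chern class of a nontrivial character of $N_j$; its square
does not depend on the character. The number $e_p$ is constant in connected flat
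families of $N$-invariant subschemes. By Lemma \ref{lem:limit},
$e_p(Z_0)=e_{gp}(gZ_0)=e_{gp}(Z_0)$ for $g\in G$. Since $G$ permutes the $36$
points transitively, $e_p(Z_0)$ is independent of $p$.

Let $\tau_j$ generate $A_j$. At $p\in V_j\times V_j$, each of $V_j\times\Pi$ and
$\Pi\times V_j$ has normal weights $(1,2)$, and contributes $2$. The two
equations of $C\times C$ have weights $\pm\psi(\tau_j)$. Therefore
$$
e_p(Z_0)=n_j-\psi(\tau_j)^2\in\FF_3 .
$$
If $\psi=0$, the four $n_j$ are congruent modulo $3$, so they vanish.

Assume that $\psi\neq0$, with kernel $A_l$. The four integers $n_j+\delta_{jl}$
are congruent modulo $3$, and their sum is at most $3$. So they are divisible by
$3$, that is, $n_l=2$ and $n_j=0$ for $j\neq l$. Now $C=C_\psi$ is disjoint from
$V_l$, so the two terms of (\ref{eq:Z0}) have disjoint supports. The limit of an
irreducible variety is connected. So each component of $Z$ specializes into only
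one of these terms, and its class tells us which one. The components
specializing into the first term thus form an invariant surface with
$\epsilon=0$ and $n_l=2$. We have just excluded this.

Hence $(a,b)=(0,9)$, and the components of $Z$ are products of curves. The same
conclusion holds for each invariant surface contained in $Z$, so $\wt G$
permutes these components transitively. Let $r$ be their number, and $d_1,d_2$
the degrees of the factors of one of them. Then $rd_1d_2=9$. Since $r$ is odd,
symmetry gives $d_1=d_2$. If $r=9$, we get an invariant set of nine pairs of
lines, contrary to Lemma \ref{lem:points}. So $r=1$ and $d_1=d_2=3$.
\hfill\qed

\section{Birational superrigidity} \label{sect:rigid}

The singularities of $X$ and $Y$ are isolated quotient singularities of type
$\frac13(1,1,2,2)$, so they are terminal, Gorenstein and $\QQ$-factorial. The
Galois group exchanges $h_1$ and $h_2$. So $X$ and $Y$ are Fano varieties of
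Picard rank one over $K$.

\begin{thm} \label{thm:rigid}
Let $\cM$ be a linear system on $X$ without fixed components, whose pull-back
to $P$ has class $3mh=-mK_P$, $m\geq1$. Then $(X,\frac1m\cM)$ is canonical.
\end{thm}

By Section \ref{sect:spec}, the pull-back of any linear system has a class of
this form. We use the same letter for $\cM$ and its pull-back. We denote by
$M,M'$ two general members defined over $K$. They are invariant, and
\begin{equation} \label{eq:MM}
M\cdot M'\equiv m^2(9h_1^2+18h_1h_2+9h_2^2).
\end{equation}

Let $w$ be a divisorial valuation of $\bar K(P)$, with value group $\ZZ$. Let
$\alpha(w)$ be its log discrepancy on $P$, and $r(w)\in\{1,3\}$ the order of its
inertia group in $N$. The corresponding valuation on $P/N$ is $w/r(w)$, with log
discrepancy $\alpha(w)/r(w)$. So we must show that no $w$ satisfies
\begin{equation} \label{eq:NF}
w(\cM)>m\big(\alpha(w)-r(w)\big).
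\end{equation}
We will first bound $\alpha(w)$, and then exclude the remaining valuations.

\subsection{Surfaces, and the log canonical threshold}

\begin{lemma} \label{lem:mult}
The multiplicity of $M$ along any irreducible surface is $\leq m$.
\end{lemma}

{\em Proof.} Otherwise, there is an invariant surface $Z$ along which $\cM$ has
multiplicity $\mu>m$. We have $M\cdot M'\geq\mu^2Z$. By (\ref{eq:MM}) and
Proposition \ref{prop:surfaces}, $Z$ is a product $C_1\times C_2$ of irreducible
cubics. For general $x\in C_1$, the restriction of $M$ to $\{x\}\times\Pi$ is a
divisor of degree $3m$ containing $\mu C_2$, which is impossible.
\hfill\qed\medskip

We will use the following results.

(a) Let $\cM$ be a linear system without fixed components on a smooth variety,
and $Z$ a subvariety of codimension $2$. If $\lambda\cM$ is not klt at the
generic point of $Z$, then $M\cdot M'\geq4\lambda^{-2}Z$ (\cite{Co2},
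Theorem 3.1).

(b) Let $(P,\Delta)$ be a projective log canonical pair. Its minimal log
canonical centers are normal and pairwise disjoint (\cite{Fu}, Theorem 9.1). On
such a center $Z$, we have $(K_P+\Delta)|_Z\equiv K_Z+\Delta_Z$, with $\Delta_Z$
effective (\cite{FG}, Theorem 1.2). If $Z$ is any union of log canonical
centers, and $L$ is a Cartier divisor with $L-(K_P+\Delta)$ ample, then
$H^1(P,\cI_Z(L))=0$ (\cite{Am}, Theorem 4.4).

\begin{prop} \label{prop:lct}
We have $w(\cM)\leq\frac34m\,\alpha(w)$ for every $w$.
\end{prop}

{\em Proof.} Assume that the log canonical threshold $c$ of $\frac1m\cM$ is less
than $4/3$. Let $\Delta$ be $c/m$ times the average of many general members of
$\cM$. Its log canonical centers are those of $\frac cm\cM$. They lie in the
base locus, and are permuted by $\wt G$. Let $Z$ be the orbit of a minimal one.

If $Z$ is a surface, (a) and (\ref{eq:MM}) show that its class has $a<4$ and
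$b<8$, contrary to Proposition \ref{prop:surfaces}. So $\dim Z\leq1$. The class
$h-(K_P+\Delta)\equiv(4-3c)h$ is ample, so (b) gives
$$
h^0(Z,\cO(h))\leq h^0(P,\cO(h))=9 .
$$
By Lemma \ref{lem:points}, $Z$ is not finite. So $Z$ is a smooth curve. Set
$d=h_1\cdot Z$. Then $\deg K_Z\leq(3c-3)h\cdot Z<2d$, and the Riemann--Roch
formula gives $h^0(Z,\cO(h))>d$. This contradicts Lemma \ref{lem:curves}.
\hfill\qed\medskip

\subsection{Curves}

\begin{prop} \label{prop:curves}
The multiplicity of $\cM$ along any irreducible curve is $\leq2m$.
\end{prop}

{\em Proof.} Assume the contrary. Let $R$ be the $\wt G$-orbit of an irreducible
curve along which $\cM$ has multiplicity $\mu>2m$. Set $d=h_1\cdot R$. We will
determine $R$, and then get a contradiction on its blow-up.

\medskip\noindent{\em Step 1: $d=9$.}
Let $\ell\subset\Pi$ be a general line. The threefold $\ell\times\Pi$ meets $R$
in distinct points $p_1,\ldots,p_d$. Let us show that
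\begin{equation} \label{eq:three}
\text{no three of the $p_i$ lie in the same fibre $\{x\}\times\Pi$.}
\end{equation}
Such a fibre is not contained in $M$, since $\cM$ has no fixed component. A
plane curve of degree $3m$ cannot have three non-collinear points of
multiplicity $>2m$, as one sees by intersecting it with a general conic through
them. So the three points would lie on a line. When $\ell$ varies, these lines
sweep out a surface. By Lemma \ref{lem:mult}, some derivative of order $\leq m$
of the equation of $M$ is nonzero on our line. It has degree $\leq3m$ there, and
three zeros of order $>m$. This is impossible.

Write $M\cdot M'\cdot(\ell\times\Pi)=\sum_\nu n_\nu B_\nu$, with $B_\nu$
irreducible. We claim that
\begin{equation} \label{eq:B}
\sum_{i=1}^d\mult_{p_i}B_\nu\leq(3h_1+2h_2)\cdot B_\nu .
\end{equation}
If $B_\nu$ lies in a fibre, this follows from (\ref{eq:three}). Assume that
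$B_\nu$ dominates $\ell$. Let $\delta\leq m$ be the multiplicity of
$M|_{\ell\times\Pi}$ along $B_\nu$. The general fibre is transverse to $B_\nu$.
So some derivative of order $\delta$ of the equation of $M$, in the homogeneous
coordinates of the second factor, is nonzero on $B_\nu$. It has bidegree
$(3m,3m-\delta)$, and multiplicity $\geq2m-\delta$ at each $p_i$. This gives
(\ref{eq:B}), because $3m\leq3(2m-\delta)$ and $3m-\delta\leq2(2m-\delta)$.

Summing (\ref{eq:B}) and using (\ref{eq:MM}), we get $\mu^2d\leq(27+36)m^2$. So
$d<16$, and $d=9$ by Lemma \ref{lem:curves}.

\medskip\noindent{\em Step 2: the limit of $R$.}
By Lemma \ref{lem:curves}, the cycle of $R_0$ is $C\times V_j+V_j\times C$.
Write $M_0=\lambda(C\times\Pi+\Pi\times C)+M_1$, with $M_1$ effective and
$\lambda$ maximal. For general $y\in C$, the restriction of $M_1$ to
$\Pi\times\{y\}$ is an $A$-invariant divisor of degree $3(m-\lambda)$. By the
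conic argument, its multiplicity at $p\in V_j$ is at most $2(m-\lambda)$.
Therefore
$$
2m<\mult_{(p,y)}M_0\leq\lambda\mult_pC+\lambda+2(m-\lambda).
$$
So $C$ is singular at the three points of $V_j$, that is, $C=T_j$. The cycle of
$R_0$ is then the reduced curve
$$
S=(T_j\times V_j)\cup(V_j\times T_j).
$$
It consists of $18$ lines, which meet as four coordinate axes at each of the
nine points of $V_j\times V_j$.

\medskip\noindent{\em Step 3: $R$ is a disjoint union of smooth elliptic
curves.} The group $N_j$ preserves each line of $S$. Since $S$ is reduced, the
limits of distinct components of $R$ have no line in common. So $N_j$ preserves
each component of $R$. By invariance, so do the other $N_k$, and therefore $N$.
Moreover, $S$ does not meet $V_k\times V_k$ for $k\neq j$. So neither does $R$;
by invariance, $R$ avoids all $36$ points. Thus $N$ acts freely on each
component of $R$.

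Let us show that $\chi(\cO_R)\geq0$. The virtual $N$-module
$H^0(\cO_R)-H^1(\cO_R)$ is a multiple of the regular representation, because
the action is free. In particular, $9$ divides $\chi(\cO_R)$. The flat limit
$R_0$ has the same virtual module. The kernel of $\cO_{R_0}\to\cO_S$ has finite
length, and $\chi(\cO_S)=18-27=-9$. Now $H^*(\cO_S)$ is the cohomology of the
graph formed by the $18$ lines, on which $N_j$ acts trivially. So $R_0\neq S$.
Hence $\chi(\cO_R)>-9$, and $\chi(\cO_R)\geq0$.

The normalizations of the components of $R$ have genus $\geq1$, since $N$ acts
freely on them. Together with $\chi(\cO_R)\geq0$, this shows that they have
genus $1$, and that $R$ equals its normalization.

\medskip\noindent{\em Step 4: the equations of $R$.}
Let $R_i$ be a component of $R$, and let $\cL_1,\cL_2$ be the restrictions of
$\cO(h_1),\cO(h_2)$ to $R_i$. The group $N$ acts on $R_i$ by the translations of
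order dividing $3$. A line bundle preserved by these translations has degree
$3k$, and its commutator pairing is the $k$th power of the Weil pairing. For
both $\cL_1$ and $\cL_2$, the commutator pairing is $e\neq1$. So their degrees
are congruent modulo $9$ and belong to $\{3,6\}$; in particular, they are equal.
All components have the same degree against $h$, and $d=9$. Therefore
$R=R_1\sqcup R_2\sqcup R_3$, where each $R_i$ has bidegree $(3,3)$.

The image of $R_i$ under either projection is $A$-invariant, so it is a cubic,
isomorphic to $R_i$. The action of $A$ on it is free, so it belongs to the Hesse
pencil.

If $\cL_1\simeq\cL_2$, each $R_i$ lies on the graph of a unique projective
transformation. These graphs form an invariant surface with $a=b\leq3$, contrary
to Proposition \ref{prop:surfaces}. So $\cL_2\otimes\cL_1^{-1}$ has no
cohomology. Then $\cL_2$, viewed as a sheaf on the first factor, has a
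resolution $0\to\cO(-1)^3\to\cO^3\to\cL_2\to0$. This means that $R_i$ is a
complete intersection of three divisors of class $h$.

Let us show that no fibre of either projection contains three collinear points
of $R$. By (\ref{eq:three}), the first projections of the $R_i$ are not all
equal. So a fibre with three points lies above a base point of the Hesse pencil.
If the three points were collinear, the orbit of their line would be an
invariant curve, formed by one line above each base point, for each projection.
It would have bidegree $(9,9)$, and its limit would contain lines above the base
points. This contradicts Lemma \ref{lem:curves}.

\medskip\noindent{\em Step 5: the contradiction.}
Let $W\to P$ be the blow-up of $R$, with exceptional divisor $E=\sum_iE_i$. By
Step 4, each $h-E_i$ is base point free, and the normal bundle of $R$ has degree
$54$. The class $(3h-\beta E)^2$, where $\beta=\mu/m>2$, is represented by an
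effective cycle $\Theta$. If $L,L'$ are classes on $P$ with $L+L'=5h$, then
\begin{align*}
\Theta\cdot(L-E)(L'-E)
&=9h^2LL'-(6\beta+5\beta^2)\,h\cdot R+54\beta^2\\
&=9h^2LL'-108\beta-36\beta^2\ <\ 9h^2LL'-360 .
\end{align*}
The number $9h^2LL'$ equals $324$ for $(L,L')=(2h,3h)$, and $342$ for
$(L,L')=(3h_1+2h_2,2h_1+3h_2)$. So it suffices to show that the left side is
nonnegative for one of these two choices.

Assume first that $H^0(\cI_R(2h))\neq0$. The corresponding linear system is
invariant. Its fixed divisor has class divisible by $3h$, so it is zero. The
surfaces in its base locus would then form an invariant surface with $a\leq4$,
$b\leq8$; by Proposition \ref{prop:surfaces}, there are none. So $2h-E$ is
effective on each surface not contained in $E$. It is nef on $E$, and
$3h-E=\sum_i(h-E_i)$ is nef on $W$. Hence $\Theta\cdot(2h-E)(3h-E)\geq0$.

Assume now that $H^0(\cI_R(2h))=0$. Both $H^0(P,\cO(2h))$ and $H^0(R,\cO(2h))$
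have dimension $36$, so $H^1(\cI_R(2h))=0$. Let $q:P\to\Pi$ be the first
projection. By Step 4, the fibres of $q|_R$ consist of linearly independent
reduced points. So $\cI_R$ is $2$-regular relative to $q$. Thus $\cI_R(2h_2)$
has no higher direct images, and is a quotient of $q^*\cK$, where
$\cK=q_*\cI_R(2h_2)$. We have
$$
H^1(\cK(2))=H^1(\cI_R(2h))=0,\qquad
H^2(\cK(1))=H^1(R,\cO(h_1+2h_2))=0 .
$$
By Castelnuovo--Mumford regularity, $\cK(3)$ is globally generated, and so is
$\cI_R(3h_1+2h_2)$. By symmetry, so is $\cI_R(2h_1+3h_2)$. For the second choice
of $(L,L')$, both $L-E$ and $L'-E$ are therefore nef.
\hfill\qed\medskip

\subsection{The singular points}

\begin{prop} \label{prop:sing}
No valuation $w$ with $r(w)=3$ satisfies (\ref{eq:NF}).
\end{prop}

{\em Proof.} Assume that such a valuation exists. Its center is a point of some
$V_j\times V_j$. Since $\cM$ is invariant, there is such a valuation for each
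$j$; we will choose $j$ below.

Let $(\sigma,-\sigma)$ be the generator of the inertia group which acts by
$\zeta$ on a uniformizer of $w$. If $(\sigma,-\sigma)^*f=\zeta^kf$, then
$w(f)\equiv k\pmod3$. Let $(x_1,y_1)$ and $(x_2,y_2)$ be coordinates on the two
factors at the center of $w$, adapted to $\sigma$ and $-\sigma$. We grade
polynomials by $\deg x_i=1$, $\deg y_i=2$, and denote by $v$ the corresponding
monomial valuation.

An irreducible homogeneous polynomial $g$ of degree $1$ or $2$ can replace one
of the coordinates. Let $w_g$ be the monomial valuation in the new coordinates
which gives $g$ the weight $\deg g+3$, and keeps the three other weights. If
$f=\sum_kf_k$ is the homogeneous decomposition of $f$, then
\begin{equation} \label{eq:wg}
w_g(f)=\min_k\,(k+3\operatorname{ord}_gf_k).
\end{equation}

Let us show that
\begin{equation} \label{eq:alt}
v(M)>3m,\quad\text{or}\quad w_g(M)>6m\ \text{ for some such } g.
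\end{equation}
By Proposition \ref{prop:lct}, $\alpha(w)<12$. Also $\alpha(w)$ is divisible by
$3$, because $X$ is Gorenstein. Recall that $\alpha(w)$ is at least the sum of
the values of $w$ on a system of coordinates, with equality only if $w$ is
monomial in them. So $\alpha(w)$ is $6$ or $9$. In the first case $w=v$, and
(\ref{eq:alt}) holds. In the second case, if $w(g)>\deg g$ for some $g$ as
above, then $w(g)\geq\deg g+3$; so $w=w_g$, and (\ref{eq:alt}) holds again.

There remains the case where $\alpha(w)=9$, and $w(g)=\deg g$ for all these $g$.
Consider the weighted blow-up of $P/N_j$ defined by $v$. Its exceptional divisor
$E_v=\PP(1,1,2,2)$ has discrepancy $1$. The center of $w/3$ meets the smooth
chart with coordinates $x_1^3$, $x_2/x_1$, $y_1/x_1^2$, $y_2/x_1^2$. On this
chart, $w/3$ takes the value $1$ on $E_v$, and has log discrepancy $3-1=2$. So
it is the order of vanishing along a surface contained in $E_v$. The equation
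$g$ of this surface satisfies $w(g)>\deg g$, so its degree is $\geq3$. The
strict transform of $M$ cuts out on $E_v$ a hypersurface of degree $v(M)$. Its
multiplicity along our surface is therefore at most $v(M)/3$. We get
$6m<w(M)\leq2v(M)$, which proves (\ref{eq:alt}).

The alternative (\ref{eq:alt}) also holds for $M_0$. This is clear for $v$. By
(\ref{eq:wg}), the condition $w_g(M)>6m$ says that the homogeneous components of
the equation of $M$ are divisible by prescribed powers of $g$. This passes to
the limit $g_0$ of $g$, taken in the projective space of polynomials of its
degree, and then to an irreducible factor of $g_0$.

Let us now choose $j$. Write the equation $f$ of $M_0$ as a polynomial on the
first factor, whose coefficients are forms of degree $3m$ on the second factor.
Let $\Lambda$ be the span of these coefficients. Each nonzero element of
$\Lambda$ defines an $A$-invariant divisor. For $\tau\in A\setminus\{0\}$, let
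$m_\tau$ be the minimum of $v_\tau$ on $\Lambda$. Set
$$
s=\min_\tau\,(m_\tau+m_{-\tau}),
$$
and choose $j$ so that the minimum is attained in $A_j$. Since
$m_{\pm\sigma}\leq2m_{\mp\sigma}$, we have
\begin{equation} \label{eq:m}
\min(m_\sigma,m_{-\sigma})\leq s/2,\qquad
\max(m_\sigma,m_{-\sigma})\leq2s/3 .
\end{equation}

Expand $f=\sum_{i,k}x_1^iy_1^kf_{ik}$, with $f_{ik}\in\Lambda$. Since $M_0$ is
symmetric, $m_\sigma$ is the least value of $i+2k$ for which $f_{ik}\neq0$. Let
$D$ be the divisor of such an $f_{ik}$. Then $s_l(D)\geq s$ for all $l$, and we
apply Proposition \ref{prop:plane} to $D$. The symmetry of $M_0$ also allows us
to exchange the factors beforehand, which replaces $\sigma$ by $-\sigma$.

To estimate $v(M_0)$, we arrange that $m_\sigma\leq s/2$. Then
$$
v(M_0)\leq m_\sigma+v_{-\sigma}(D)\leq 3m .
$$

To estimate $w_g(M_0)$, we arrange that $g$ replaces $x_2$ or $y_2$. The change
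of coordinates does not affect the terms of lowest degree in $(x_1,y_1)$. So
$w_g(M_0)\leq m_\sigma+w'(D)$, where $w'$ is the valuation of the second factor
defined in the same way by $g|_{x_1=y_1=0}$. If $\deg g=1$, then $w'=2v_\sigma$.
If $\deg g=2$, then $w'$ is a valuation $u$ as in Proposition \ref{prop:plane}.
In both cases $w'(D)\leq6m-2s/3$, and (\ref{eq:m}) gives $w_g(M_0)\leq6m$.

These two estimates contradict (\ref{eq:alt}) for $M_0$.
\hfill\qed\medskip

\subsection{Proof of Theorem \ref{thm:rigid}}

Let $w$ satisfy (\ref{eq:NF}). Its center lies in the base locus of $\cM$. By
Proposition \ref{prop:sing}, $r(w)=1$. By Proposition \ref{prop:lct},
$\alpha(w)\leq3$, so the center is a surface or a curve.

On a smooth variety, a pair has multiplicity $>1$ along each non-canonical
center. So Lemma \ref{lem:mult} excludes a surface. If the center is a curve,
then $\alpha(w)=3$, and $w$ is the order of vanishing along this curve. Then
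(\ref{eq:NF}) contradicts Proposition \ref{prop:curves}.
\hfill\qed

\section{End of the proof of Theorem \ref{thm:main}} \label{sect:end}

\begin{lemma} \label{lem:noniso}
The varieties $X$ and $Y$ are not isomorphic over $K$.
\end{lemma}

{\em Proof.} The universal covers of the smooth loci of $P/N$ and $P^\vee/N$ are
complements of finite sets in $P$ and $P^\vee$. So an isomorphism $X\to Y$ lifts
over $\bar K$ to an isomorphism $\phi:P\to P^\vee$, with $\phi N\phi^{-1}=N$. Up
to the exchange of the factors, $\phi$ is a product of two projective
isomorphisms $\phi_1,\phi_2:\Pi\to\Pi^\vee$, each of which normalizes $A$. There
are finitely many such isomorphisms, so they are defined over $\CC$.

The induced map $P/N\to P^\vee/N$ is thus defined over $\CC$, and descends to
the twisted forms. Since $\rho$ is onto, it commutes with $\Gamma$. So
$\phi g\phi^{-1}\in gN$ for $g\in G$. For $g=(a,0)$, the element
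$\phi g\phi^{-1}$ is $(a',0)$ or $(0,a')$, where $a'=\phi_1a\phi_1^{-1}$. Hence
$a'=a$, and $\phi_1$ is $A$-equivariant. This is impossible, because the
commutator pairings of $\Pi$ and $\Pi^\vee$ are $e$ and $e^{-1}\neq e$.
\hfill\qed\medskip

Let us prove statement (3) of Theorem \ref{thm:main}. Assume that $\cX$ and
$\cY$ are birational. Their general fibres over $B$ are unirational, and $B$
contains no rational curve. So the birational map induces a birational
automorphism of $B$, which is the identity. We get a birational map
$X\dashrightarrow Y$ over $K$.

Let $\cM$ be the strict transform of a very ample complete linear system on $Y$.
The Noether--Fano criterion states that a birational map between terminal
$\QQ$-factorial Fano varieties of Picard rank one is an isomorphism, if
$(X,\frac1m\cM)$ is canonical, where $\cM\equiv-mK_X$ (see \cite{Co1,Co2}; the
proof holds over any field of characteristic zero). By Theorem \ref{thm:rigid},
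$X$ and $Y$ are isomorphic. This contradicts Lemma \ref{lem:noniso}.
\hfill\qed\medskip

\begin{remark}
The construction needs $\dim B\geq2$, in order that $A$ occur in an inertia
group. It leaves open the dimensions $3$, $4$ and $5$. It also leaves open
whether $Z$ must be rational when $F(Z)$ is a Weyl skew field.
\end{remark}

\begin{thebibliography}{BCSS}

\bibitem[AD]{AD} J. Alev, F. Dumas, {\em Op\'erateurs diff\'erentiels invariants
et probl\`eme de Noether}, in: Studies in Lie theory, Progr. Math. 243,
Birkh\"auser, 2006.

\bibitem[Am]{Am} F. Ambro, {\em Quasi-log varieties}, Proc. Steklov Inst. Math.
240 (2003).

\bibitem[ArD]{ArD} M. Artebani, I. Dolgachev, {\em The Hesse pencil of plane
cubic curves}, Enseign. Math. 55 (2009).

\bibitem[BCSS]{BCSS} A. Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc,
P. Swinnerton-Dyer, {\em Vari\'et\'es stablement rationnelles non rationnelles},
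Ann. of Math. 121 (1985).

\bibitem[BIR]{BIR} J. Bell, C. Ingalls, R. Ramkumar, {\em Embeddings of quotient
division algebras of rings of differential operators}, arXiv:1411.3574.

\bibitem[CS]{CS} I. Cheltsov, C. Shramov, {\em Finite collineation groups and
birational rigidity}, arXiv:1712.08258.

\bibitem[Co1]{Co1} A. Corti, {\em Factoring birational maps of threefolds after
Sarkisov}, J. Algebraic Geom. 4 (1995).

\bibitem[Co2]{Co2} A. Corti, {\em Singularities of linear systems and 3-fold
birational geometry}, in: Explicit birational geometry of 3-folds, London Math.
Soc. Lecture Note Ser. 281, 2000.

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, {\em Local positivity of
ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[Fu]{Fu} O. Fujino, {\em Fundamental theorems for the log minimal model
program}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[FG]{FG} O. Fujino, Y. Gongyo, {\em On canonical bundle formulas and
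subadjunctions}, Michigan Math. J. 61 (2012).

\bibitem[FS]{FS} V. Futorny, J. Schwarz, {\em Noncommutative Noether's problem
vs classical Noether's problem}, arXiv:1805.01809.

\bibitem[GK]{GK} I. M. Gelfand, A. A. Kirillov, {\em Sur les corps li\'es aux
alg\`ebres enveloppantes des alg\`ebres de Lie}, Publ. Math. IH\'ES 31 (1966).

\bibitem[LSS]{LSS} T. Levasseur, S. P. Smith, J. T. Stafford, {\em The minimal
nilpotent orbit, the Joseph ideal, and differential operators}, J. Algebra 116
(1988).

\bibitem[Pu]{Pu} A. V. Pukhlikov, {\em Birational geometry of Fano direct
products}, Izv. Math. 69 (2005).

\bibitem[RY]{RY} Z. Reichstein, B. Youssin, {\em Essential dimensions of
algebraic groups and a resolution theorem for $G$-varieties}, with an appendix
by J. Koll\'ar and E. Szab\'o, Canad. J. Math. 52 (2000).

\bibitem[Sc]{Sc} J. Schwarz, {\em A Poisson analogue of Noether's problem},
arXiv:2002.02382.

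\bibitem[Ti]{Ti} A. Tikaradze, {\em The noncommutative Noether's problem is
almost equivalent to the classical Noether's problem}, arXiv:2104.08674.

\end{thebibliography}

\end{document}
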